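\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\maxsupp}{maxsupp}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Tightness in hereditarily indecomposable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hereditarily indecomposable Banach space which has a basis but no tight basis, and a tight space with a basis which is not tight. This answers two questions of Ferenczi and Rosendal arising in Gowers' classification program. In the opposite direction, we prove that every shrinking basis of a hereditarily indecomposable space is tight. Thus the first question has a positive answer for reflexive spaces. Both examples are subspaces of one space of mixed Tsirelson type, whose operations and coding function are governed by sequences of intervals.
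\end{abstract}
\maketitle

\section*{Introduction}

Gowers' program \cite{g} seeks to classify Banach spaces up to subspaces by means of dichotomies, each opposing an abundance of isomorphisms to their scarcity. Two notions of scarcity are basic to it. A space is \textit{hereditarily indecomposable} (HI) if it contains no topological direct sum of two infinite dimensional subspaces. The first such space is due to W.T. Gowers and B. Maurey \cite{gm}, who also showed that an HI space is isomorphic to none of its proper subspaces.

The second notion was introduced by V. Ferenczi and C. Rosendal \cite{fr1}. A space $Y$ is \textit{tight in} a basis $(e_n)$ if there are intervals $I_1<I_2<\dots$ such that $Y$ does not embed into $[e_n: n\notin\bigcup_{k\in A}I_k]$ for any infinite $A\subset\N$. A basis is \textit{tight} if every infinite dimensional space is tight in it, and a space is \textit{tight} if it has a tight basis. By \cite{fr1}, every Banach space has a subspace which is tight or \textit{minimal}, that is, embeds into all of its infinite dimensional subspaces.

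It follows that every HI space has a tight subspace. Some HI spaces are known to be tight themselves, such as Gowers' asymptotically unconditional space and its dual \cite{fr2}. It is also known that every shrinking basic sequence in a tight space is tight \cite[Prop. 3.4]{fr1}. Ferenczi and Rosendal \cite{fr1} asked the following.
\begin{enumerate}
\item Is every HI space with a basis tight?
\item Can a tight space have a basis which is not tight?
\end{enumerate}
The first question was recalled by Ferenczi and Th. Schlumprecht in \cite[Section 1.3]{fs}. To our knowledge both have remained open, the first one even for reflexive spaces. We answer them as follows.

\begin{theorem}\label{main}
There are HI spaces $X_1$ and $X_2$, each with a boundedly complete basis and a separable bidual, such that
\begin{enumerate}
\item no basis of $X_1$ is tight,
\item $X_2$ has both a tight basis and a basis which is not tight.
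\end{enumerate}
\end{theorem}

\begin{theorem}\label{positive}
Every shrinking basis of an HI space is tight. Consequently, an HI space with a basis is tight whenever it is reflexive or, more generally, its dual is separable and has the approximation property.
\end{theorem}

The construction of the examples resembles that of A. Manoussakis and A. Pelczar-Barwacz \cite{mp}. In their space the coding function records intervals instead of functionals, which leaves the functionals free inside the intervals. Moreover, the complexity permitted at each step is dictated by the endpoint of the preceding interval. As a result, the norm treats sequences built at different speeds differently. They use this to obtain isomorphisms between some block subspaces and to exclude them between others.

Both features have analogues here. Our coding function records intervals, each with a test vector, and the functionals are constrained through their values on the test vectors, in the spirit of S.A. Argyros and P. Motakis \cite{am2}. The endpoint of an interval bounds the complexity of the next functional from below, where in \cite{mp} it does so from above, and we impose this rule on all operations. In this form it is akin to saturation under constraints \cite{os,am1}. The rule makes the basis vectors weak, while certain rapidly flattening block sequences are strong. Hence far-out basis vectors can be added to the terms of a flat sequence without changing its equivalence class. Strictly singular perturbations of this kind appear in \cite{fs}. The point here is that the perturbed vectors can be chosen from one fixed basic sequence, as sparsely as we wish.

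The other ingredients are also drawn from earlier work. The general framework is that of extensions of a ground set \cite{at}, and our scale of ground norms imitates the interpolation schemes of \cite{dfjp,af}. The basic sequence just mentioned is modelled on the James--Lindenstrauss construction \cite{l}. By Theorem \ref{positive}, the dual of $X_1$ must fail the approximation property, and for this we use A.M. Davie's matrix \cite{d,lt}.

Section 1 collects notation and the results we quote. In Section 2 we define an HI space $\X$ and prove its basic estimates. In Section 3 we study a family of subspaces $\X_V$ of $\X$, which includes the two examples. Section 4, which uses only Section 1, contains the proof of Theorem \ref{positive}.

\section{Preliminaries}

All spaces are real. Subspaces are closed and infinite dimensional unless stated otherwise, and intervals of $\N$ are finite. We write $S_X$ for the unit sphere of $X$ and $[x_n]$ for the closed linear span of $(x_n)$.

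Let $(e_n)$ be a basis with biorthogonal functionals $(e_n^*)$. The range of a finitely supported vector is the smallest interval containing its support. We write $Ex$ for the restriction of $x$ to $E\subset\N$, $P_n$ for the projection onto the first $n$ coordinates, and $P_{>n}=I-P_n$. We say that a vector $u$ \textit{extends} a block sequence $u_1<\dots<u_d$ if $(\ran u_i)u=u_i$ for each $i$.

We denote by $L(Y,X)$ the space of bounded operators and by $SS(Y,X)$ the space of strictly singular ones. An operator is \textit{upper semi-Fredholm} if it is an isomorphism on a subspace of finite codimension. This property is stable under strictly singular perturbations \cite[Section 2.c]{lt}.

\begin{fact}\label{hi}
Let $X$ be an HI space.
\begin{enumerate}
\item[(a)] Every operator from $X$ to a Banach space is strictly singular or upper semi-Fredholm.
\item[(b)] Every operator from $X$ to $X$ is strictly singular or Fredholm.
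\item[(c)] For every subspace $Y\subset X$ we have $\dim L(Y,X)/SS(Y,X)\le4$.
\end{enumerate}
\end{fact}
Part (a) holds because an operator which is not upper semi-Fredholm has restrictions to subspaces with arbitrarily small norm. Part (b) follows from (a), since $X$ is not isomorphic to a proper subspace \cite{gm}. Part (c) is due to Ferenczi \cite{f}.

\begin{fact}\label{meager}\cite[Prop. 3.1]{fg}
A space $Y$ is tight in a basis $(e_n)$ if and only if the set of $u\subset\N$ such that $Y$ embeds into $[e_n:n\in u]$ is meager in $2^\N$.
\end{fact}

\begin{fact}\label{jrz}\cite{jrz}
If $X$ has a basis and $X^*$ is separable and has the approximation property, then $X$ has a shrinking basis.
\end{fact}

\begin{fact}\label{davie}\cite[Theorem 2.d.3]{lt}
There is an infinite real matrix $(a_{ij})$ whose square is zero, such that $\sum_i(\sup_j|a_{ij}|)^p<\infty$ for all $p>2/3$ and $\sum_ia_{ii}\ne0$.
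\end{fact}

\section{Definition of the space $\X$}

Put $m_j=2^{2^j}$ for $j\ge1$, $n_1=16$, and $n_j=(2n_{j-1})^{2^{j+1}}$ for $j\ge2$. Then $m_1=4$ and $m_{j+1}=m_j^2\le n_j$. For $j\ge2$ there is $\theta_j\in(0,1)$ with
\begin{equation}\label{theta}
(2n_{j-1})^{1-\theta_j}=2,\qquad n_j^{\theta_j}=n_j/m_j^2 .
\end{equation}

Fix a list $(\lambda_n)$ of the rational vectors of $c_{00}$ with entries in $[-1,1]$, in which each of them occurs infinitely often and $\supp\lambda_n\subset[1,n]$. Put $N_0=\{n:\lambda_n=0\}$ and define functionals on $c_{00}$ by
$$
s_k=\sum_n\lambda_n(k)e_n^*,\qquad k\in\N .
$$
For an integer $\nu\ge0$, let $G_\nu$ consist of $0$ and all functionals of the two forms
$$
2^{-12\nu}\sum_{r=1}^d\pm E_rs_{k_r},\qquad\quad 2^{-15\nu}\sum_{n\in F}\pm e_n^*,
$$
where $E_1<\dots<E_d$ are intervals, $k_1,\dots,k_d\in\N$, and $d,\#F\le2^{16\nu}$. Set
$$
|x|_\nu=\sup_{h\in G_\nu}h(x),\qquad |x|_s=\sup\{|s_k(Ex)|: k\in\N,\ E\text{ an interval}\}.
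$$
Then $|x|_0=\max\{|x|_s,\norm{x}_\infty\}$, and
\begin{equation}\label{ground}
|x|_\nu\le2^{4\nu}|x|_0,\qquad |x|_\nu\le2^{-12\nu}\norm{x}_{\ell_1}.
\end{equation}

Let $\mc G$ be the countable set of tuples $(j;E_1,t_1,\dots,E_i,t_i)$, where $j$ is odd, $i\ge0$, $E_1<\dots<E_i$ are intervals, and each $t_l$ is a rational vector supported in $E_l$. Fix an injective \textit{coding function} $\sigma:\mc G\to2\N$ which increases when a tuple is extended and satisfies
$$
m_{\sigma(j;E_1,t_1,\dots,E_i,t_i)}\ge\max\{n_j^2,\max E_i\}.
$$
The term $\max E_i$ is omitted when $i=0$.

\begin{definition}[Tree-analysis]
A family $(f_\alpha)_{\alpha\in\mc T}\subset c_{00}$, indexed by a finite rooted tree, is a \textit{tree-analysis} of the functional at its root if the following hold.
\begin{enumerate}
\item[($\alpha$)] Every leaf $\alpha$ carries an integer $\nu\ge0$, called its \textit{scale}, and $f_\alpha\in G_\nu$.
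\item[($\beta$)] Every other node $\alpha$ carries an integer $j\ge1$, called its \textit{index}, and intervals $E_1<\dots<E_d$ with $d\le n_j$. The functionals at its immediate successors are $f_1,\dots,f_d$, where $\supp f_i\subset E_i$, and $f_\alpha=m_j^{-1}\sum_{i}f_i$.
\item[($\gamma$)] In ($\beta$), for $i>1$ all leaves of the subtree of $f_i$ have scale greater than $\max E_{i-1}$.
\item[($\delta$)] If the index $j$ in ($\beta$) is odd, then there are rational vectors $t_i$ supported in $E_i$, integers $a\le b$ and a real number $c$ such that, for every $i\le d$,
\begin{itemize}
\item $f_i$ has index $\sigma(j;E_1,t_1,\dots,E_{i-1},t_{i-1})$,
\item $f_i=0$ if $i\notin[a,b]$, and $|f_i(t_i)-c|\le1/n_j$ if $a<i<b$.
\end{itemize}
\end{enumerate}
\end{definition}

Let $W$ be the set of functionals which have a tree-analysis. We always consider them together with a tree-analysis, and the index of a functional is that of its root. The space $\X$ is the completion of $c_{00}$ under the norm $\norm x=\sup_{f\in W}f(x)$. We put $\X_0=[e_n:n\in N_0]$.

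\begin{remark}
a) The set $W$ is symmetric and its elements have entries in $[-1,1]$. A functional of index $j$ has entries of modulus at most $1/m_j$.

b) Restricting all functionals of a tree-analysis to an interval $E$ gives a tree-analysis with the same indices and scales. In ($\delta$) one only shrinks $[a,b]$ to those $i$ for which $E_i$ meets $E$. Thus $(e_n)$ is a normalized bimonotone basis of $\X$.

c) The scale of a leaf carrying the zero functional may be increased freely.

d) Each $s_k$ extends to a functional on $\X$ of norm at most $1$.
\end{remark}

Condition ($\gamma$) yields the following upper estimate.

\begin{lemma}\label{upper}
For $x\in c_{00}$ we have $\norm x\le\sum_{\nu\ge0}(\nu+1)|x|_\nu$. If $\supp x\subset N_0$, then $\norm x\le4\norm x_{\ell_8}$.
\end{lemma}
\begin{proof}
Every $f\in W$ is a combination, with coefficients in $(0,1]$, of the non-zero functionals $h_1<h_2<\dots$ at its leaves. By ($\gamma$), for $l>1$ the scale of $h_l$ exceeds $\maxsupp h_{l-1}\ge l-1$. Hence at most $\nu+1$ of them have scale $\nu$, which proves the first claim. If $\supp x\subset N_0$, then $|x|_s=0$, and H\"older's inequality gives $|x|_\nu\le2^{-15\nu}2^{14\nu}\norm x_{\ell_8}$.
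\end{proof}

On the other hand, if $d=2^{16\nu}$ and $u$ extends $u_1<\dots<u_d$, then testing with $G_\nu$ gives
\begin{equation}\label{lower}
\norm u\ge d^{1/4}\min_i|u_i|_s,\qquad \norm u\ge\tfrac12d^{1/16}\min_i|u_i|_0 .
\end{equation}
For the second estimate, note that one of the equalities $|u_i|_0=|u_i|_s$ and $|u_i|_0=\norm{u_i}_\infty$ holds for at least half of the $i$'s.

\begin{lemma}\label{Q}
The formula $Qx=\big((e_n^*(x))_{n\ge1},(s_k(P_{>n}x))_{k\ge1,n\ge0}\big)$ defines a strictly singular operator $Q:\X\to c_0$ with $\frac12|x|_0\le\norm{Qx}\le|x|_0$.
\end{lemma}
\begin{proof}
The inequalities are clear. Since $\supp\lambda_n\subset[1,n]$, the image of a finitely supported vector is finitely supported. If $Q$ were an isomorphism on a subspace, there would be a block sequence $(u_i)$ in $\X$, equivalent to the basis of $c_0$, with $\inf_i|u_i|_0>0$. This contradicts \eqref{lower}.
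\end{proof}

\begin{definition}[Flat sequence]
Let $(z_n)$ be a normalized block sequence, and put $q_0=0$ and $q_n=\maxsupp z_n$. We call $(z_n)$ \textit{flat} if $|z_n|_0\le2^{-n-2-4q_{n-1}}$ for all $n$.

Let $x=\sum_{n\ge l}a_nz_n$ be a finite sum with $a_l\ne0$. We call $f\in W$ \textit{adapted to} $x$ if $\supp f\subset\ran x$ and all leaves of $f$ have scale greater than $q_{l-1}$.
\end{definition}

Every normalized block sequence with $|z_n|_0\to0$ has a flat subsequence. By Lemma \ref{Q}, the terms of a flat sequence can be picked from any prescribed block subspaces.

Suppose that $x_1<\dots<x_d$ lie in the span of a flat sequence and that $f_i$ is adapted to $x_i$. Then $(f_i)$ satisfies ($\gamma$) with $E_i=\ran x_i$. In particular, for even $j$ with $n_j\ge d$, the functional $m_j^{-1}\sum_if_i$ belongs to $W$ and is adapted to $\sum_ix_i$.

\begin{lemma}\label{flat}
Let $(z_n)$ be flat, and let $x=\sum_na_nz_n$ and $x_1<\dots<x_d$ be non-zero vectors in its linear span.
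\begin{enumerate}
\item[(a)] $|x|_\nu\le2\max_n|a_n|$ for every $\nu$.
\item[(b)] There is $f$ adapted to $x$ with $f(x)\ge\frac12\norm x$.
\item[(c)] If $u$ extends $x_1,\dots,x_d$, then $\sum_i\norm{x_i}\le32\sqrt d\,\norm u$. Moreover, $\sum_i\norm{x_i}\le2m_j\norm u$ for every even $j$ with $n_j\ge d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{ground} and $\norm{z_n}_{\ell_1}\le q_n$, we have $|z_n|_\nu\le2^{-n-2}$ unless $q_{n-1}<\nu\le q_n$. This gives (a).

For (b), let $a_l$ be the first non-zero coefficient. Take $f\in W$ supported in $\ran x$ with $f(x)\ge\frac34\norm x$, and let $h$ be its first non-zero leaf. All the other non-zero leaves have scale greater than $\maxsupp h>q_{l-1}$. If the scale of $h$ is at most $q_{l-1}$, then $|h(x)|\le\sum_n2^{-n-2}|a_n|\le\frac14\norm x$, and we restrict $f$ to the right of $\supp h$. In either case, raising the scales of the zero leaves gives the required functional.

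For (c), apply (b) to each $x_i$ and combine the resulting functionals. One operation of index $j$ gives the second estimate. For the first, let $t\ge0$ be least with $n_2^t\ge d$ and use $t$ levels of operations of index $2$. This gives the constant $2m_2^t\le2m_2\sqrt d=32\sqrt d$.
\end{proof}

The next estimates follow the scheme of \cite{s,gm,at}. We include proofs because of the additional condition ($\gamma$) and the different coding.

\begin{definition}
A finite block sequence $(x_k)$ of a flat sequence is a $C$-\textit{rapidly increasing sequence} ($C$-RIS) if $\norm{x_k}\le C$ for all $k$ and there are integers $j_1<j_2<\dots$ such that
\begin{enumerate}
\item $|f(x_k)|\le C/m_i$ for every $f\in W$ of index $i<j_k$,
\item $\maxsupp x_{k-1}\le m_{j_k}$ for $k>1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{ris}
Let $j\ge2$, let $(x_k)_{k=1}^{n_j}$ be a $C$-RIS, and put $x=\frac{m_j}{n_j}\sum_kx_k$.
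\begin{enumerate}
\item[(a)] $\norm x\le2C$.
\item[(b)] If $j_1>j$, then $|f(x)|\le3C/m_{\min\{i,j\}}$ for every $f\in W$ of index $i\ne j$.
\item[(c)] If $|f(\sum_{k\in I}x_k)|\le4C$ for every interval $I\subset[1,n_j]$ and every $f\in W$ of index $j$, then $\norm x\le5C/m_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x_I=\sum_{k\in I}x_k$ and $\theta=\theta_j$. Let $f$ have index $i$. The vectors $x_k$ with $j_k\le i$, except the last one, are supported in $[1,m_i]$, while $\norm f_\infty\le1/m_i$. Hence, for every interval $I$,
\begin{equation}\label{r1}
\sum_{k:\,j_k\le i}|f(x_k)|\le2C,\qquad |f(x_I)|\le2C+C\,\#I/m_i .
\end{equation}

Put $M=m_j$ for (a) and (b), and $M=m_{j+1}$ for (c). We show by induction on the height of the tree-analysis that
\begin{equation}\label{r2}
|f(x_I)|\le4C(\#I)^\theta+C\,\#I/M
\end{equation}
for all $f\in W$ and all intervals $I$. For leaves this follows from Lemma \ref{flat}(a). For an index $i\ge j$ it follows from \eqref{r1} or from the hypothesis of (c).

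Let $f=m_i^{-1}\sum_{r\le d}f_r$ with $i<j$ and with intervals $E_r$. Put $I'=\{k\in I:j_k>i\}$. Let $I_0$ be the set of $k\in I'$ for which $\ran x_k$ meets at least two of the $E_r$'s, and let $I_r$ be the set of $k\in I'$ for which it meets $E_r$ only. Then $\#I_0<d$, and $I_1,\dots,I_d$ are disjoint intervals. Regard $I_0$ as a union of singletons, so that there are at most $2n_{j-1}$ sets in all. The inductive hypothesis, concavity and \eqref{theta} give
\begin{equation}\label{r3}
\begin{split}
|f(x_{I'})|&\le\frac1{m_i}\Big(C\,\#I_0+4C\sum_{r=1}^d(\#I_r)^\theta+\frac{C\,\#I}M\Big)\\
&\le\frac1{m_i}\Big(8C(\#I)^\theta+\frac{C\,\#I}M\Big).
\end{split}
\end{equation}
As $m_i\ge4$, adding the first estimate of \eqref{r1} proves \eqref{r2}.

Taking $I=[1,n_j]$ in \eqref{r2} and using \eqref{theta}, we obtain (a) and (c). Part (b) follows from \eqref{r1} if $i>j$, and from \eqref{r3}, where now $I'=I$, if $i<j$.
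\end{proof}

An \textit{$N$-average} is a vector $x=\frac1N\sum_{l=1}^Nu_l$, where $u_1<\dots<u_N$ are blocks of a flat sequence with $\norm{u_l}\le1$. Let $f$ have index $i$ with $n_i\le N$. There are at most $N+n_i$ pairs $(r,l)$ for which the interval $E_r$ of $f$ meets $\ran u_l$, so $|f(x)|\le2/m_i$. Thus successive averages of sufficiently fast growing lengths form a $2$-RIS, with $j_1$ as large as we wish.

\begin{lemma}\label{exact}
Let $(z_n)$ be flat, $L\subset\N$ infinite and $j$ even. There are $x\in\spn\{z_n:n\in L\}$ and $x^*\in W$ of index $j$, adapted to $x$, such that $x^*(x)=1$, $\norm x\le16$, and $|f(x)|\le24/m_{\min\{i,j\}}$ for all $f\in W$ of index $i\ne j$.
\end{lemma}
\begin{proof}
For each $N$, the span of any tail of $(z_n)_{n\in L}$ contains an $N$-average of norm at least $1/2$. Otherwise, by induction on $t$, a sum of $N^t$ distinct terms of this tail would have norm at most $(N/2)^t$. Take an even $i$ with $2n_{i-1}\ge N$, and $t=2^{i+1}$. Then $N^t\le n_i$ and $2^t=m_i^2>2m_i$, contrary to Lemma \ref{flat}(c).

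Choose a $2$-RIS $(x_k)_{k=1}^{n_j}$ of such averages with $j_1>j$, and functionals $f_k$ adapted to $x_k$ with $f_k(x_k)\ge1/4$. Put $x^*=m_j^{-1}\sum_kf_k$ and $x'=\frac{m_j}{n_j}\sum_kx_k$. Then $x^*(x')\ge1/4$, and by Lemma \ref{ris} the vector $x=x'/x^*(x')$ is as required.
\end{proof}

\begin{proposition}
The space $\X$ is HI.
\end{proposition}
\begin{proof}
Let $Y_0,Y_1$ be block subspaces, and take a flat sequence $(z_n)$ with even terms in $Y_0$ and odd terms in $Y_1$. Fix an odd $j\ge3$. For $i=1,\dots,n_j$ in turn, put $j_i=\sigma(j;E_1,t_1,\dots,E_{i-1},t_{i-1})$. Take $x_i$ and $x_i^*$ from Lemma \ref{exact} for the index $j_i$, with $x_i>x_{i-1}$ and $x_i\in\spn\{z_n:n\equiv i \bmod 2\}$. Then put $E_i=\ran x_i$ and choose a rational $t_i$ supported in $E_i$ with $\norm{t_i-x_i}\le1/n_j$.

The functional $m_j^{-1}\sum_ix_i^*$ satisfies ($\delta$) with $c=1$, so it belongs to $W$. Hence $\norm{\frac{m_j}{n_j}\sum_ix_i}\ge1$.

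The sequence $((-1)^ix_i)$ is a $24$-RIS, and we check the hypothesis of Lemma \ref{ris}(c). Let $I$ be an interval, and let $f=m_j^{-1}\sum_{i\le d}f_i$ have index $j$, with data $E_i',t_i',a,b,c$ as in ($\delta$). Let $r$ be the least $i$ with $(E_i',t_i')\ne(E_i,t_i)$, or $r=d+1$ if there is none. Since $\sigma$ is injective, the index of $f_i$ equals $j_l$ only if $i=l\le r$. We split the sum $\sum_i\sum_{l\in I}(-1)^lf_i(x_l)$ into three parts.
\begin{itemize}
\item If the index of $f_i$ differs from $j_l$, then $|f_i(x_l)|\le24/n_j^2$. These terms contribute at most $24$.
\item The terms with $i=l\in\{a,b,r\}$ contribute at most $48$.
\item The remaining non-zero terms have $i=l$ in the interval $I\cap(a,b)\cap[1,r)$, on which $|f_i(x_i)-c|\le2/n_j$. Pairing consecutive terms, we see that they contribute at most $2+16$.
\end{itemize}
The total is less than $4\cdot24$. Therefore $\norm{\frac{m_j}{n_j}\sum_i(-1)^ix_i}\le120/m_j$. We have found $y_0\in Y_0$ and $y_1\in Y_1$ with $\norm{y_0+y_1}\ge1$ and $\norm{y_0-y_1}\le120/m_j$, where $j$ is arbitrarily large.
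\end{proof}

\begin{proposition}\label{dual}
The basis $(e_n)$ is boundedly complete. The functionals $e_n^*$ and $s_k$, $n,k\in\N$, span a dense subspace of $\X^*$.
\end{proposition}
\begin{proof}
Suppose that a seminormalized block sequence $(u_i)$ has bounded partial sums. By \eqref{lower} we have $|u_i|_0\to0$, so after normalization it has a flat subsequence. This contradicts Lemma \ref{flat}(c).

Suppose that $\xi\in S_{\X^{**}}$ annihilates all $e_n^*$ and $s_k$. Pick $x^*\in S_{\X^*}$ with $\langle\xi,x^*\rangle>1/2$. By Goldstine's theorem and a gliding hump argument, there is a block sequence $(u_i)$ in the unit ball with $x^*(u_i)>1/2$ and $\lim_is_k(u_i)=0$ for each $k$. Then $(Qu_i)$ is weakly null in $c_0$. Passing to convex blocks, we may assume that $|u_i|_0\to0$, and then that $(u_i/\norm{u_i})$ is flat.

Take a $2$-RIS $(x_k)_{k=1}^{n_2}$ of averages of the $u_i$'s. Lemma \ref{ris}(a) gives
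$$
\frac12<x^*\Big(\frac1{n_2}\sum_kx_k\Big)\le\frac4{m_2}=\frac14,
$$
a contradiction.
\end{proof}

\section{Properties of the spaces $\X_V$}

Throughout this section $V$ is a subspace of the form
\begin{equation}\label{V}
V=\{x\in\X_0:\ \varphi(x)=0\text{ for all }\varphi\in\Phi\},\qquad \Phi\subset\ell_1(N_0).
\end{equation}
Here an element of $\ell_1(N_0)$ is regarded as an absolutely convergent series in the functionals $e_n^*$, $n\in N_0$.

Let $(w_n)$ be a dense sequence in $S_V$. Let $(g_k)$ list the finitely supported rational functionals in the unit ball of $\X^*$. Put $p_0=0$, and choose strictly increasing sequences of integers $(\kappa_n)$ and $(p_n)$, in the order $\kappa_1,p_1,\kappa_2,p_2,\dots$, so that
\begin{enumerate}
\item[(A)] $\max_{k\le\kappa_n}g_k(w_n)\ge3/4$, and $\norm{P_{p_{n-1}}x}\le2\max_{k\le\kappa_n}g_k(x)$ for all $x\in\X$,
\item[(B)] $\supp\lambda_{p_n}\subset[1,\kappa_n]$, and $|\lambda_{p_n}(k)-g_k(w_n)|\le2^{-n-1}$ for $k\le\kappa_n$,
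\item[(C)] $\sum_{l\le n}\norm{P_{>p_n}w_l}\le2^{-n}$.
\end{enumerate}
We define
$$
x_n=w_n+e_{p_n},\qquad \X_V=[x_n:n\in\N].
$$
Being a subspace of $\X$, the space $\X_V$ is HI. By (A) and (B) we have $\norm{\lambda_{p_n}}_\infty\ge1/2$. Hence $p_n\notin N_0$, the functionals $e_{p_n}^*$ are biorthogonal to $(x_n)$, and
\begin{equation}\label{coef}
|e_{p_n}^*(x)|\le2|x|_s\qquad\text{for }x\in\X .
\end{equation}
For $x\in\X_V$ put $S_Nx=\sum_{n\le N}e_{p_n}^*(x)x_n$.

\begin{proposition}
The sequence $(x_n)$ is a boundedly complete basis of $\X_V$.
\end{proposition}
\begin{proof}
For a finite sum $x=\sum_na_nx_n$ and $N\ge1$ we have
$$
P_{p_N}x-S_Nx=P_{p_N}\sum_{n>N}a_nw_n-\sum_{n\le N}a_nP_{>p_N}w_n .
$$
By (A), the first term has norm at most $2g_k(\sum_{n>N}a_nw_n)$ for some $k\le\kappa_{N+1}$. By (B), the number $g_k(\sum_{n>N}a_nw_n)$ differs from $s_k(P_{>p_N}x)$ by at most $2^{-N-1}\max_n|a_n|$. Using (C) for the second term, we obtain
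\begin{equation}\label{key}
\norm{P_{p_N}x-S_Nx}\le2|P_{>p_N}x|_s+2^{1-N}\max_n|a_n| .
\end{equation}
Thus $\norm{S_N}\le4$, and $(x_n)$ is a basis.

Suppose that the vectors $u_N=\sum_{n\le N}a_nx_n$ have norm at most $1$. By Proposition \ref{dual}, a subsequence converges coordinatewise to some $u\in\X$. For $L>N$, the vectors $P_{>p_N}u_L$ and $(P_{p_L}-P_{p_N})u$ agree outside $N_0$. So \eqref{key} gives
$$
\norm{P_{p_N}u_L-u_N}\le2\norm{P_{>p_N}u}+2^{1-N}.
$$
Letting $L\to\infty$ along the subsequence, and then $N\to\infty$, we get $u_N\to u$.
\end{proof}

\begin{lemma}\label{noweak}
Every operator from $V$ to $\X_V$ is strictly singular, provided that $V$ contains infinitely many of the vectors $e_n$.
\end{lemma}
\begin{proof}
Let $x\in\X_V$. By \eqref{coef} and \eqref{key}, we have $\norm{P_{p_N}x-S_Nx}\le4|x|_s$ and $\norm{S_Nx-S_{N-1}x}\le4|x|_s$. Hence $\norm{(P_{p_N}-P_{p_{N-1}})x}\le12|x|_s$ for all $N\ge1$, and so
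\begin{equation}\label{twelve}
|x|_0\le12|x|_s\qquad\text{for }x\in\X_V .
\end{equation}

Suppose that $A:V\to\X_V$ is not strictly singular. By Fact \ref{hi}(a) it is upper semi-Fredholm. By Lemma \ref{upper}, the vectors $e_n$ lying in $V$ are dominated by the basis of $\ell_8$, and hence are weakly null. Therefore a subsequence of their images is a summable perturbation of a seminormalized block sequence $(u_i)$ of $(e_n)$. For some constant $C$ and all finite sets $F$ we then have
$$
\Big\|\sum_{i\in F}u_i\Big\|\le C(\#F)^{1/8}.
$$
The first estimate of \eqref{lower} forces $|u_i|_s\to0$, and \eqref{twelve} gives $|u_i|_0\to0$. Thus $(u_i/\norm{u_i})$ has a flat subsequence, which contradicts Lemma \ref{flat}(c).
\end{proof}

We regard $\X_V^{**}$ as a subspace of $\X^{**}$.

\begin{proposition}\label{bidual}
There is an isomorphic embedding $J:V\to\X_V^{**}$ such that
\begin{equation}\label{J}
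\langle Jw,e_l^*\rangle=e_l^*(w),\qquad\langle Jw,s_k\rangle=g_k(w)\qquad\text{for all }l,k\in\N .
\end{equation}
If $w_n\to w$ along a subsequence, then $x_n\to Jw$ weak$^*$ along the same subsequence. Moreover, $\X_V^{**}=\X_V\oplus J(V)$.
\end{proposition}
\begin{proof}
Every $w\in S_V$ is the limit of a subsequence of $(w_n)$. Along any such subsequence $e_l^*(x_n)\to e_l^*(w)$, and $s_k(x_n)\to g_k(w)$ by (B). By Proposition \ref{dual}, the corresponding $x_n$'s converge weak$^*$ to an element $Jw$, which is uniquely determined by \eqref{J}. Extend $J$ homogeneously. It is linear by uniqueness, and $\norm w\le\norm{Jw}\le2\norm w$.

The functionals $e_{p_n}^*$ vanish on $J(V)$, so $J(V)\cap\X_V=\{0\}$. Let $\xi\in\X_V^{**}$. Since $(x_n)$ is boundedly complete, the series $\sum_n\langle\xi,e_{p_n}^*\rangle x_n$ converges in $\X_V$. Subtracting its sum, we may assume that $\xi$ annihilates all $e_{p_n}^*$. We show that $\xi\in J(V)$.

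Since $(e_l)$ is boundedly complete, $w=\sum_l\langle\xi,e_l^*\rangle e_l$ belongs to $\X$. As $\X_V$ is supported in $N_0\cup\{p_n:n\in\N\}$, we have $w\in\X_0$. Each $\varphi\in\Phi$ vanishes on $\X_V$, so $\varphi(w)=\langle\xi,\varphi\rangle=0$. Thus $w\in V$.

Finally, fix $k$. By (B), and since $g_k$ is finitely supported, $\sum_n|(s_k-g_k)(x_n)|<\infty$. So on $\X_V$ the functional $s_k-g_k$ is an absolutely convergent series in the $e_{p_n}^*$'s. Hence $\langle\xi,s_k\rangle=\langle\xi,g_k\rangle=g_k(w)$, and $\xi=Jw$.
\end{proof}

The following lemma supplies the embeddings which destroy tightness. It imposes no upper bound on the growth of the sequence $(b(i))$.

\begin{lemma}\label{move}
Let $(y_i)$ be a flat sequence and $Y=[y_i]$. Let $b(1)<b(2)<\dots$ satisfy $\sum_i\norm{w_{b(i)}-y_i}<\infty$. Then $y_i\mapsto x_{b(i)}$ extends to an isomorphic embedding $T:Y\to\X_V$.
\end{lemma}
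\begin{proof}
Define $Dy_i=e_{p_{b(i)}}$. We show first that $D$ is bounded. Let $y=\sum_ia_iy_i$ be a finite sum with $\norm y\le1$, so that $|a_i|\le1$. Put $\e_i=2^{-b(i)-1}+\norm{w_{b(i)}-y_i}$ and $C=32+\sum_i\e_i$.

Take intervals $E_1<\dots<E_d$ and integers $k_1,\dots,k_d$. The sets
$$
I_r=\{i:\ p_{b(i)}\in E_r,\ \kappa_{b(i)}\ge k_r\}
$$
are successive intervals, possibly empty. By (B) we have
$$
s_{k_r}(E_rDy)=\sum_{i\in I_r}a_i\lambda_{p_{b(i)}}(k_r),
$$
and $|\lambda_{p_{b(i)}}(k_r)-g_{k_r}(y_i)|\le\e_i$ for $i\in I_r$. Thus Lemma \ref{flat}(c) gives
$$
\sum_{r=1}^d|s_{k_r}(E_rDy)|\le\sum_{r=1}^d\Big\|\sum_{i\in I_r}a_iy_i\Big\|+\sum_i\e_i\le C\sqrt d .
$$
The same lemma gives $\sum_{i\in F}|a_i|\le32\sqrt{\#F}$ for finite sets $F$. Consequently $|Dy|_\nu\le C2^{-4\nu}$ for every $\nu$, and $D$ is bounded by Lemma \ref{upper}.

By Lemma \ref{upper} and \eqref{ground} we also have, for all $\nu_0$ and $y\in Y$,
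$$
\norm{Dy}\le|Dy|_0\sum_{\nu\le\nu_0}(\nu+1)2^{4\nu}+C\norm y\sum_{\nu>\nu_0}(\nu+1)2^{-4\nu}.
$$
The operator $QD:Y\to c_0$ is strictly singular, because $Y$ does not contain $c_0$. Since $|Dy|_0\le2\norm{QDy}$, the last estimate shows that $D$ is strictly singular.

Now $T$ is the sum of the inclusion $Y\to\X$, the compact operator $y_i\mapsto w_{b(i)}-y_i$, and $D$. Hence $T$ is upper semi-Fredholm. It is injective, since $e_{p_{b(i)}}^*(Ty)=a_i$. Therefore it is an isomorphic embedding.
\end{proof}

Let now $(u_n)$ be an arbitrary basis of $\X_V$, with partial sum projections $R_n$. Fix a free ultrafilter $\mc U$ on $\N$, and associate with $(u_n)$ the bounded operator
$$
\Pi:V\to\X_V^{**},\qquad \Pi w=\text{weak}^*\text{-}\lim_{n\to\mc U}R_n^{**}Jw .
$$

\begin{proposition}\label{criterion}
If $\Pi$ is strictly singular, then $(u_n)$ is not tight.
\end{proposition}
\begin{proof}
For an interval $I$ let $R_I$ be the basis projection onto $[u_n:n\in I]$, and put $K=\sup_I\norm{R_I}$. Since $R_IR_n=R_I$ for large $n$, we have $R_I^{**}J=R_I^{**}\Pi$.

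The operator $w\mapsto(\Pi w,Qw)$ is strictly singular on $V$. So we can choose inductively vectors $v_i\in S_V$ and a flat sequence $(y_i)$ with
$$
K\norm{\Pi v_i}<2^{-i},\qquad\norm{v_i-y_i}\le2^{-i}.
$$
Indeed, take $v_i$ supported after $y_{i-1}$ with $\norm{\Pi v_i}$ and $|v_i|_0$ small enough, and let $y_i$ be a long initial segment of $v_i$, normalized. We claim that $Y=[y_i]$ is not tight in $(u_n)$.

Let $I_1<I_2<\dots$ be intervals. If $w_n\to v_i$ along a subsequence, then by Proposition \ref{bidual} the vectors $R_Ix_n$ converge in norm along it to $R_I^{**}Jv_i$, for each interval $I$. This limit has norm less than $2^{-i}$. Hence we can choose strictly increasing sequences $(b(i))$ and $(k_i)$, in the order $b(1),k_1,b(2),k_2,\dots$, so that
\begin{gather*}
\norm{w_{b(i)}-v_i}\le2^{-i},\qquad \norm{R_{I_{k_l}}x_{b(i)}}\le2^{-i}\ \text{ for }l<i,\\
\sum_{l\le i}\norm{R_{I_{k_i}}x_{b(l)}}\le2^{-i}.
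\end{gather*}
Let $T$ be the embedding given by Lemma \ref{move}. Then
$$
\norm{R_{I_{k_l}}T}\le\sum_i\norm{R_{I_{k_l}}x_{b(i)}}\le2^{1-l}.
$$
We conclude by the perturbation argument of \cite[Section 3.1]{fr1}. For large $l_0$, the operator $T-\sum_{l\ge l_0}R_{I_{k_l}}T$ is still an isomorphic embedding, and its range lies in $[u_n:n\notin\bigcup_{l\ge l_0}I_{k_l}]$.
\end{proof}

The next two theorems prove Theorem \ref{main}. The biduals are separable by Proposition \ref{bidual}.

\begin{theorem}\label{notight}
There is a subspace $V$ of the form \eqref{V} such that no basis of $\X_V$ is tight.
\end{theorem}
\begin{proof}
\textbf{Choice of $V$.} Let $(a_{ij})$ be the matrix of Fact \ref{davie}. We rescale it as in \cite[Section 2.d]{lt}. Pick positive numbers $\mu_i\ge\sup_j|a_{ij}|$ with $\sum_i\mu_i^{8/9}<\infty$, and put $b_{ij}=(\mu_j/\mu_i)^{1/9}a_{ij}$. The matrix $(b_{ij})$ has square zero and the same diagonal as $(a_{ij})$. Its $i$-th row has $\ell_8$-norm at most $\mu_i^{8/9}(\sum_j\mu_j^{8/9})^{1/8}$.

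Take $l_1<l_2<\dots$ in $N_0$ omitting infinitely many elements of $N_0$. By Lemma \ref{upper}, the vectors $v_i=\sum_jb_{ij}e_{l_j}$ belong to $\X_0$ and $\sum_i\norm{v_i}<\infty$. Define
$$
U:\X\to\X_0,\quad Ux=\sum_ie_{l_i}^*(x)v_i,\qquad\quad V=\X_0\cap\ker U .
$$
The space $V$ has the form \eqref{V}, with $\Phi=\{\sum_ib_{ij}e_{l_i}^*:j\in\N\}$. It contains $e_n$ for every $n\in N_0\setminus\{l_i:i\in\N\}$. It also contains every $v_i$, since $(b_{ij})$ has square zero. Note that $\X_V\subset\ker U$ as well.

\textbf{A trace.} For an operator $T:V\to\X^{**}$ put
$$
\tau(T)=\sum_i\langle Tv_i,e_{l_i}^*\rangle .
$$
On bounded sets of operators, $\tau$ is continuous for pointwise weak$^*$ convergence. The identity of $V$ satisfies $\tau(I_V)=\sum_ib_{ii}\ne0$. If $g\in V^*$ and $x\in\ker U$, then
$$
\tau(g\otimes x)=g\Big(\sum_ie_{l_i}^*(x)v_i\Big)=0 .
$$
Thus $\tau$ vanishes on finite rank operators with values in $V$ or in $\X_V$.

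\textbf{Strict singularity of $\Pi$.} Let $(u_n)$ be a basis of $\X_V$, with $R_n$ and $\Pi$ as above. By Proposition \ref{bidual} we can write $\Pi=A+JB$, with bounded operators $A:V\to\X_V$ and $B:V\to V$. The operator $A$ is strictly singular by Lemma \ref{noweak}.

Let $C:V\to V$ be any operator. The operators $R_n^{**}JC$ and $S_nAC$ are uniformly bounded, have finite rank, and take values in $\X_V$. Along $\mc U$ they converge pointwise weak$^*$ to $\Pi C$ and $AC$ respectively. Hence $\tau(\Pi C)=\tau(AC)=0$, and \eqref{J} gives
$$
\tau(BC)=\tau(JBC)=0 .
$$
If $B$ were Fredholm, we could choose $C$ so that $BC-I_V$ has finite rank, and then $\tau(BC)=\tau(I_V)\ne0$. So $B$ is strictly singular by Fact \ref{hi}(b).

Therefore $\Pi$ is strictly singular, and by Proposition \ref{criterion} the basis $(u_n)$ is not tight.
\end{proof}

\begin{theorem}\label{twobases}
For $V=\X_0$ the space $\X_V$ is tight, but its basis $(x_n)$ is not tight.
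\end{theorem}
\begin{proof}
By \eqref{J} we have $S_N^{**}J=0$ for all $N$. So the operator $\Pi$ associated with $(x_n)$ is zero, and $(x_n)$ is not tight by Proposition \ref{criterion}.

The bidual of $\X_V$ is isomorphic to $\X_V\oplus\X_0$, which has a basis. Hence $\X_V^*$ is separable and has the approximation property \cite[Theorem 1.e.7]{lt}. By Theorem \ref{positive}, proved below, $\X_V$ is tight.
\end{proof}

\begin{remark}
Tightness does not pass to subspaces with a basis. Indeed, in Theorem \ref{twobases} choose $(w_n)$ so that $(w_{2n})$ is a dense sequence in the sphere of the space $V$ of Theorem \ref{notight}. Conditions (A)--(C) pass to subsequences. So $[x_{2n}:n\in\N]$ has no tight basis, although it is a subspace of a tight space.
\end{remark}

\section{Tightness of shrinking bases in HI spaces}

We now prove Theorem \ref{positive}. From a failure of tightness we produce a closed convex set of operators in which the generic element is both strictly singular and not strictly singular.

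\begin{proof}[Proof of Theorem \ref{positive}]
The second assertion follows from the first by Fact \ref{jrz} and the fact that bases of reflexive spaces are shrinking.

Let $(e_n)$ be a shrinking basis of an HI space $X$, and suppose that an infinite dimensional space $Y$ is not tight in $(e_n)$. Then $Y$ embeds into $X$, so we may assume that $Y\subset X$. Write $SS=SS(Y,X)$. By Fact \ref{hi}(c), $L(Y,X)=SS\oplus\mc E$ with $\mc E$ finite dimensional. We equip $L(Y,X)$ with the strong operator topology, in which closed bounded sets are Polish. For $\mc F\subset L(Y,X)$ put
$$
\Sigma(\mc F)=\{u\subset\N:\ T(Y)\subset[e_n:n\in u]\text{ for some }T\in\mc F\}.
$$

\textbf{Step 1. A family of operators.} Cover $\mc E\setminus\{0\}$ by countably many compact convex sets not containing $0$. Every embedding of $Y$ into $X$ lies in $\mc D+SS$ for one of these sets $\mc D$. By Fact \ref{meager}, there are such a set $\mc D$ and $K\in\N$ for which $\Sigma(\mc F_0)$ is non-meager, where
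$$
\mc F_0=\{T\in\mc D+SS:\ \norm T\le K\}.
$$
Fix a countable base for the topology of the ball of radius $K$. Let $\mc F$ be obtained from $\mc F_0$ by removing all basic open sets $O$ for which $\Sigma(\mc F_0\cap O)$ is meager. Then $\Sigma(\mc F_0\setminus\mc F)$ is meager. Hence $\mc F\ne\emptyset$, and $\Sigma(\mc F\cap O)$ is non-meager for every open set $O$ which meets $\mc F$.

Let $\mc C$ be the closed convex hull of $\mc F$. Since $\mc D+SS$ is convex, $\mc C\cap(\mc D+SS)$ is dense in $\mc C$.

\textbf{Step 2. The finite rank operators in $\mc C$ are dense in $\mc C$.} Let $O$ be a convex open neighbourhood of a point of $\mc F$. The set $\Sigma(\mc F\cap O)$ is dense in some basic open subset of $2^\N$. Hence there is $m$ such that for every $n>m$ some $T_n\in\mc F\cap O$ satisfies $(P_n-P_m)T_n=0$, that is,
$$
T_n=P_mT_n+P_{>n}T_n .
$$
Along a subsequence, $P_mT_n$ converges pointwise to a finite rank operator $R$. Since the basis is shrinking, $P_{>n}T_n\to0$ in the weak operator topology. Thus $R$ lies in the weak operator closure of $\mc F\cap O$.

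A convex set has the same closure in the weak and strong operator topologies, so $R\in\mc C\cap\overline O$. It follows that the closure of the set of finite rank members of $\mc C$ contains $\mc F$. Being convex, it equals $\mc C$.

\textbf{Step 3. For compact $\mc K\subset\mc E$, the set $\mc C\cap(\mc K+SS)$ is $G_\delta$ in $\mc C$.} Let $O_n$ be the set of $T\in\mc C$ for which there are $\Lambda\in\mc K$ and $y\in S_Y$ with
$$
P_ny=0,\qquad\norm{(T-\Lambda)y}<1/n .
$$
Each $O_n$ is open in $\mc C$ and contains $\mc C\cap(\mc K+SS)$.

Conversely, let $T\in\bigcap_nO_n$, with witnesses $\Lambda_n$ and $y_n$. Along a subsequence $\Lambda_n$ converges in norm to some $\Lambda\in\mc K$, and so $(T-\Lambda)y_n\to0$ along it. As $(y_n)$ is normalized and weakly null, $T-\Lambda$ is not upper semi-Fredholm. By Fact \ref{hi}(a) it is strictly singular.

\textbf{Conclusion.} By the three steps, $\mc C\cap SS$ and $\mc C\cap(\mc D+SS)$ are dense $G_\delta$ subsets of the non-empty Polish space $\mc C$. They are disjoint, since $0\notin\mc D$. This contradicts Baire's theorem.
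\end{proof}

\end{document}
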